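# Conservation laws on junctions: non-uniqueness, an impossibility theorem, and a criterion for well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar conservation laws with concave fluxes on a road junction with constant turning fractions. We first show that the Coclite–Garavello–Piccoli model and the standard priority model can have a continuum of entropy solutions. This happens on four identical roads with smooth initial data. We then show that no other junction rule can repair the defect: on certain junctions with three entries, every rule that respects the turning fractions and does not hold back traffic fails either existence or uniqueness. With at most two entries, a well-posed rule of this kind always exists. The positive results follow from a general criterion, dissipativity in an arbitrary norm, which contains both the $L^1$-dissipative germs and the Hamilton–Jacobi germs. All proofs use an exact reduction to a reflection problem in an orthant.

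## 1. Introduction

### 1.1 Known results

Conservation laws on road networks were introduced by Holden and Risebro [HR]. In the model of Coclite, Garavello and Piccoli [CGP], drivers turn in prescribed proportions and the total flux is maximized. Other standard rules share the available room according to priorities [TCCI, Jin, BNo, DGP]. Existence is known for a large class of rules [CGP, GP, DGP].

Uniqueness has been obtained under special structure.

* **$L^1$-dissipative junction conditions** [AKR, ACD, MFR, CFM]. These are order preserving, which most traffic rules are not.
* **Hamilton–Jacobi junction conditions** [IM], in which the fluxes on all roads keep fixed ratios. Cardaliaguet, Forcadel, Girard and Monneau [CFGM] proved that this theory agrees with the $L^1$ theory for two branches. They also proved that the Hamilton–Jacobi germs with nonzero flux are not $L^1$-dissipative for three or more branches. See also [FIM, Mo].
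* **Particular three-road merges and diverges** [HPS], and models with a **buffer** at the junction [BNg].

On the negative side, $L^1$-Lipschitz dependence on the data fails for the model of [CGP]. (That paper supersedes the preprint arXiv:math/0202146, which had announced a Lipschitz semigroup.) Bressan and Yu [BY] found non-uniqueness for a larger system, in which the turning fractions are additional unknowns carried by the flow.

For constant turning fractions, the lack of a general uniqueness theorem is noted in [CLM]. To my knowledge, uniqueness for the standard rules has remained open even with two entries and two exits. So has the question whether every junction has some well-posed rule of this type. We answer both questions.

### 1.2 Setting

The junction has a set $\mathrm{In}$ of $n$ entries and a set $\mathrm{Out}$ of $m$ exits. Put $N=n+m$. On road $\ell$,
$$\partial_t\rho_\ell+\partial_x f_\ell(\rho_\ell)=0,\qquad 0\le\rho_\ell\le\bar\rho_\ell .$$
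The flux $f_\ell$ is Lipschitz and concave, vanishes at $0$ and $\bar\rho_\ell$, and has a unique maximum point $\sigma_\ell$. The *capacity* is $c_\ell=f_\ell(\sigma_\ell)$.

On each exit we replace $\rho(t,x)$ by $\bar\rho-\rho(t,-x)$ and $f(r)$ by $f(\bar\rho-r)$. This preserves the equation and the value of the flux. **From now on every road is the half-line $x<0$.** Inequalities between vectors are componentwise.

A *datum* $\rho_0$ is any measurable initial density. Entropy solutions are Kruzhkov solutions in $C([0,\infty);L^1_{\rm loc})$. Since $f_\ell$ is not constant on any interval, they have strong traces $r_\ell(t)$ at $x=0$ [Pa]. We encode a vector $r$ of traces by its *state*
$$(\gamma,S),\qquad \gamma_\ell=f_\ell(r_\ell),\qquad S=\{\ell:r_\ell<\sigma_\ell\}.$$
The state determines $r$. The *demand* of an entry, or *supply* of an exit, is
$$d_\ell(\gamma,S)=\gamma_\ell\quad(\ell\in S),\qquad d_\ell(\gamma,S)=c_\ell\quad(\ell\notin S).$$

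A *germ* $\mathcal G$ is any set of states. A *$\mathcal G$-solution* is a family of entropy solutions whose state lies in $\mathcal G$ for a.e. $t$.

The germ is *complete* if for every vector $d$ with $0\le d\le c$ it contains a state with
$$\gamma\le d,\qquad S=\{\ell:\gamma_\ell=d_\ell<c_\ell\}.\tag{1}$$
This says that every Riemann problem has a solution with constant traces.

A *rule* is a map $\Gamma$ with $0\le\Gamma(d)\le d$. Its germ is the set of equilibria $\{(\gamma,S):\gamma=\Gamma(d(\gamma,S))\}$. This germ is complete if $\Gamma(d)$ is unchanged when all the $d_\ell$ with $d_\ell>\Gamma_\ell(d)$ are raised to $c_\ell$.

The *count* $u_\ell$ of a solution is defined by $\partial_xu_\ell=-\rho_\ell$, $\partial_tu_\ell=f_\ell(\rho_\ell)$ and $u_\ell(0,0)=0$. We call $\mathcal G$ *well-posed* if every datum has exactly one $\mathcal G$-solution and, for some constant $C$,
$$\max_\ell\ \sup_{t\ge0,\ x\le0}|u_\ell-u'_\ell|\le C\|\rho_0-\rho_0'\|_{L^1}.\tag{2}$$
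For uniformly concave fluxes, (2) and Oleinik's interior estimate also give continuous dependence of the densities in $L^1_{\rm loc}$.

A *turning matrix* $A=(a_{ji})_{j\in\mathrm{Out},\,i\in\mathrm{In}}$ has positive entries and column sums $1$. A germ is *efficient* for $A$ if each of its states satisfies:

* **(E1)** $\gamma_{\rm Out}=A\gamma_{\rm In}$.
* **(E2)** If $\gamma_i<d_i$ for some entry $i$, then $\gamma_j=d_j$ for some exit $j$.

Thus drivers follow their routes, and they wait only if some exit is saturated. These are the usual requirements on a node model without internal constraints [TCCI]. There are two standard examples.

* The **maximal-flux rule** [CGP] maximizes $\sum_{i\in\rm In}\gamma_i$ subject to (E1) and $0\le\gamma\le d$.
* The **priority rule** has weights $\pi_i>0$ and a cap $\bar s>0$. It sets $\gamma_i=\min(d_i,s\pi_i)$ and $\gamma_{\rm Out}=A\gamma_{\rm In}$, where $s\in[0,\bar s]$ is the largest value for which $\gamma_{\rm Out}\le d_{\rm Out}$. If $\bar s\pi\ge c_{\rm In}$, we call the rule *uncapped*. It is then efficient, and it is the rule of [BNo, DGP]. The weights $\pi=c_{\rm In}$ give the capacity-proportional rule of [TCCI, Jin].

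### 1.3 Results

**Theorem 1 (non-uniqueness for the standard models).** *Consider entries $1,2$ and exits $3,4$, all with flux $\rho(1-\rho)$, and let*
$$A=\begin{pmatrix}a&b\\1-a&1-b\end{pmatrix},\qquad 0<a<b<1,\quad a+b>1 .$$
*Let $\mathcal G$ be the germ of one of the following rules:*

1. *the maximal-flux rule, where $a(1-b)>b-a$ (for example $a=\frac12$, $b=\frac35$);*
2. *the uncapped priority rule with equal weights, where $b-a>a(2-a-b)$ (for example $a=\frac25$, $b=\frac45$).*

*Then some $C^\infty$ datum has a continuum of $\mathcal G$-solutions, each with total variation bounded uniformly in time. On each road, the datum can be taken constant outside a bounded set and arbitrarily close to that constant in any given $C^q$ norm.*

The next theorem covers all efficient germs at once. It assumes no continuity or monotonicity of the germ.

**Theorem 2 (impossibility).** *Let $n\ge3$ and $m\ge4$. Suppose there are entries $1,2,3$ and distinct exits $o,j_1,j_2,j_3$ with*
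$$\frac{a_{j_v i}}{a_{oi}}\le\frac1{10}\,\frac{a_{j_v v}}{a_{ov}}\qquad\text{for all distinct } i,v\in\{1,2,3\}.\tag{3}$$
*Fix any fluxes on the roads other than $o$. There is $\varepsilon_0>0$ such that, if $c_o<\varepsilon_0$, every efficient germ has at least one of the following defects:*

* *some piecewise constant datum, with at most one jump on each road, has no solution;*
* *some datum has a continuum of solutions.*

For example, (3) holds if each of three entries sends 50% of its traffic to $o$, 46% to its own side exit, and 2% to each other side exit. It also holds for all nearby matrices.

For the positive results, call $\mathcal G$ *dissipative* if there are a norm $\Phi$ on $\mathbb R^N$ and a constant $L\ge0$ such that
$$\Phi(z+\gamma-\gamma')\ \ge\ \Phi(z)-L\sum_{\ell\in S\cap S'}|\gamma_\ell-\gamma'_\ell|\tag{4}$$
for all $(\gamma,S),(\gamma',S')\in\mathcal G$ and all $z\in\mathbb R^N$ with $z\le0$ on $S$ and $z\ge0$ on $S'$.

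**Theorem 3 (criterion).** *Let $\mathcal G$ be a complete germ on any junction.*

1. *If $\mathcal G$ is dissipative, it is well-posed.*
2. *Suppose each $f_\ell$ is linear on $[0,\sigma_\ell]$, as for triangular fluxes, and $\mathcal G$ contains a state $(p,\emptyset)$ with $0<p_\ell<c_\ell$ for all $\ell$. Then $\mathcal G$ is well-posed if and only if it is dissipative.*

**Theorem 4 (well-posed germs).** *The following germs are complete and dissipative, hence well-posed.*

1. *Every complete $L^1$-dissipative germ.*
2. *For every $N$, the Hamilton–Jacobi germs of [CFGM], given by $\Gamma(d)=\min\{\bar\kappa,\min_\ell d_\ell/\theta_\ell\}\,\theta$ with $\theta_\ell>0$ and $\bar\kappa\ge0$.*
3. *For every $n$, $m$ and $A$, the priority germ with $\bar s=1$ and any weights such that $\pi\le c_{\rm In}$ and $A\pi\le c_{\rm Out}$.*
4. *For $n=2$ and every $m$ and $A$, the uncapped priority germ whose weights maximize $\pi_1\pi_2$ subject to $0\le\pi\le c_{\rm In}$ and $A\pi\le c_{\rm Out}$.*

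Items 1 and 2 place the two existing theories under one criterion. Items 3 and 4 are new.

By item 3, every junction has a well-posed priority rule if the entries may be metered. If $Ac_{\rm In}\le c_{\rm Out}$, we may take $\pi=c_{\rm In}$. The usual capacity-proportional rule is then well-posed without metering. The weights in item 4 are the Nash bargaining solution for the two entries.

For $n=1$, the germ in item 3 with the largest allowed $\pi_1$ is efficient. Theorems 2 and 4 therefore give a sharp dichotomy.

**Corollary 5.** *Every junction with $n$ entries admits a well-posed efficient germ, whatever its exits, fluxes and turning matrix, if and only if $n\le2$.*

**Sources of the ideas.** Counts and the Lax–Hopf formula have long been used at junctions [Ne, HPS, BNg]. Here they identify the junction problem with a nonlinear Skorokhod problem. Section 3 adapts Mandelbaum's spiral for oblique reflection (see [Bas], and also [BK, St]). Condition (4) is inspired by the Dupuis–Ishii condition for Skorokhod maps [DI, DR]. The existence proof in Section 5 follows the pattern of integral solutions in nonlinear semigroup theory.

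## 2. Reduction to a reflection problem

Fix one road and drop its index. We use three standard facts about the equation $u_t=f(-u_x)$ in $\{t>0,\ x<0\}$.

* Entropy solutions are exactly the functions $-u_x$, where $u$ is a Lipschitz viscosity solution with $-u_x\in[0,\bar\rho]$. See [KR]; the statement is local by finite speed of propagation.
* Such a $u$ is determined by its values on $\{t=0\}\cup\{x=0\}$ [Bar].
* The Hamiltonian is convex, so a finite-valued infimum of equi-Lipschitz viscosity solutions is a viscosity solution [Bar].

Set
$$E(t,x)=\max_{0\le r\le\bar\rho}\big(tf(r)-xr\big).$$
Then $0\le E_t\le c$ and $-\bar\rho\le E_x\le0$. For $t>0$, $E$ is a viscosity solution by Hopf's formula. For $x<0$ and $t\le|x|/\operatorname{Lip}f$, it equals $\bar\rho|x|$. Hence $E$ is a viscosity solution in $\{t>0\}\cup\{x<0\}$.

Given a datum, define
$$u_0(x)=\int_x^0\rho_0,\qquad u^F(t,x)=\inf_{y\le0}\{u_0(y)+E(t,x-y)\},\qquad W(t)=u^F(t,0).\tag{5}$$
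We call $W$ the *free count*. It satisfies $W(0)=0$ and $0\le\dot W\le c$.

**Lemma 6.**

(a) *The map $\rho\mapsto U=u(\cdot,0)$ is a bijection from the entropy solutions with datum $\rho_0$, with no boundary condition imposed, onto the Lipschitz functions with $U(0)=0$, $0\le\dot U\le c$ and $U\le W$. Its inverse is given by*
$$u=\min(u^F,u^B),\qquad u^B(t,x)=\inf_{s\ge0}\{U(s)+E(t-s,x)\}.\tag{6}$$

(b) *For a.e. $t$, the trace satisfies $f(r(t))=\dot U(t)$, and*
$$r(t)<\sigma\iff U(t)=W(t)\ \text{ and }\ \dot W(t)<c .$$

(c) *For any two data, $\|\dot W-\dot W'\|_{L^1(0,\infty)}\le\|\rho_0-\rho_0'\|_{L^1}$.*

*Proof.* (a) For an entropy solution, $\dot U=f(r)\in[0,c]$. For each speed $\xi$ we have $u_t+\xi u_x=f(\rho)-\xi\rho\le E(1,\xi)$ a.e. Integrating along the segment from $(0,y)$ to $(t,0)$, by approximation with nearby segments, gives $U(t)\le u_0(y)+E(t,-y)$. So $U\le W$.

Conversely, let $U$ have the listed properties. Then (6) defines a Lipschitz viscosity solution with $-u_x\in[0,\bar\rho]$. Directly from the definitions,
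$$u^F(0,x)=u_0(x)\le\bar\rho|x|=u^B(0,x),\qquad u^B(t,0)=U(t)\le u^F(t,0).$$
So $u$ has boundary values $u_0$ and $U$, and it is the only solution with these values.

(b) For $x<0$, all maximizers in $E(t,x)$ are at least $\sigma$. Hence $-u^B_x\ge\sigma$. If $U(t)<W(t)$, then $u=u^B$ near $(t,0)$. Therefore $r\ge\sigma$ a.e. on $\{U<W\}$.

Now let $t>0$ and $U(t)=W(t)$, and let $y\le0$ attain the infimum defining $W(t)$. All maximizers in $E(t,-y)$ are at most $\sigma$. As $\delta\downarrow0$,
$$\int_{-\delta}^0\rho(t,x)\,dx=u(t,-\delta)-U(t)\le E(t,-y-\delta)-E(t,-y)\le\sigma\delta+o(\delta).$$
The averages $\delta^{-1}\int_{-\delta}^0\rho\,dx$ converge to $r$ in $L^1_{\rm loc}(dt)$. So $r\le\sigma$ a.e. on $\{U=W\}$. On this set $f(r)=\dot U=\dot W$ a.e., and (b) follows.

(c) Take the solutions with $U=W$ and $U'=W'$. Their traces are at most $\sigma$. So the Kruzhkov entropy flux leaving through $x=0$ is
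$$\operatorname{sgn}(r-r')\big(f(r)-f(r')\big)=|\dot W-\dot W'|.$$
Kruzhkov's inequality bounds its time integral by $\|\rho_0-\rho_0'\|_{L^1}$. ∎

In particular, an entropy solution whose trace is below $\sigma$ a.e. has $U=W$. The constant datum $0$ has $W=0$, and the constant datum $\sigma$ has $W=ct$.

Return to the junction. Given a measurable *input* $w$ with $0\le w(t)\le c$, the **reflection problem** asks for a Lipschitz path $Z(t)\in[0,\infty)^N$ such that
$$\Big(w(t)-\dot Z(t),\ \{\ell:Z_\ell(t)=0,\ w_\ell(t)<c_\ell\}\Big)\in\mathcal G\quad\text{for a.e. }t.\tag{R}$$
Applying Lemma 6 on each road gives the following.

**Proposition 7.** *For every germ and every datum, $\rho\mapsto Z=W-U$ is a bijection from the $\mathcal G$-solutions onto the solutions of* (R) *with $w=\dot W$ and $Z(0)=0$. The pair in* (R) *is the state of $\rho$.*

A road with datum $\sigma_\ell$ imposes no constraint in (R): it never belongs to $S$, and $Z_\ell=\int(c_\ell-\gamma_\ell)\ge0$ automatically.

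## 3. Proof of Theorem 1

**Step 1: three families of states.** Measure fluxes in units of the common capacity. We find vectors $p,R^2,R^4\in\mathbb R^4$ such that, for $k\in\{2,4\}$ and all small $s>0$,
$$(p,\emptyset)\in\mathcal G,\qquad (p-sR^k,\{k\})\in\mathcal G,\qquad 0<p_k<1,\qquad R^k_k=1,\tag{7}$$
and such that
$$\lambda:=-R^2_4\,R^4_2>1 .$$

For the maximal-flux rule, take
$$p=\Big(1,\frac{1-a}b,1,\frac{1-a}b\Big),\qquad R^2=(0,1,b,1-b),\qquad R^4=\frac{(b,-a,0,b-a)}{b-a}.$$
All three vectors satisfy (E1). Under (E1) the total flux has the three expressions
$$\frac{(b-a)\gamma_1+\gamma_3}{b}=\gamma_1+\gamma_2=\gamma_3+\gamma_4 .$$
The states in (7) with $S=\emptyset,\{2\},\{4\}$ have $\gamma_\ell=d_\ell$ on the roads $\{1,3\}$, $\{1,2\}$, $\{3,4\}$ respectively. So each is the unique maximizer for its own $d$. Here $\lambda=a(1-b)/(b-a)>1$.

For the priority rule, take
$$p=\frac{(1,1,a+b,2-a-b)}{a+b},\qquad R^2=\frac{(-b,a,0,a-b)}a,\qquad R^4=\frac p{p_4}.$$
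Again (E1) holds. For $S=\emptyset$ and $S=\{4\}$ we have $\gamma_1=\gamma_2$, with exit $3$ and exit $4$ saturated respectively. For $S=\{2\}$ we have $\gamma_1>\gamma_2=d_2$, with exit $3$ saturated. So (7) holds, and $\lambda=(b-a)/(a(2-a-b))>1$.

**Step 2: an expanding cycle.** Put the datum $\sigma$ on roads $1$ and $3$. Write $\xi=(Z_2,Z_4)$ and $(w_2,w_4)=(p_2,p_4)+\dot X$. Let $e_2,e_4$ be the basis of this plane, and identify $R^k$ with its components $2$ and $4$. By (7), two kinds of motion solve (R) when $\dot X$ is small.

* *Translation.* In the open quadrant, $\dot\xi=\dot X$.
* *Push in direction $k$.* Let $\dot X=-s(t)e_k$ with $s(t)>0$. The point is translated until $\xi_k=0$. It then moves along that axis with $\dot\xi=s(t)(R^k-e_k)$.

A push of total length $\Lambda\ge\xi_k$ sends $\xi$ to $\xi-\Lambda e_k+(\Lambda-\xi_k)R^k$, provided the other coordinate stays positive. The result does not depend on the speed.

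Apply the following five moves to all the points $\xi^\theta=(2+\theta,2)$, $\theta\in[-1,1]$.

1. Translate far enough in direction $e_4$ to keep $\xi_4$ positive during the next move.
2. Push in direction $2$ with $\Lambda=3$. The points become $(0,\ C_1-R^2_4\theta)$.
3. Translate far enough in direction $e_2$ to keep $\xi_2$ positive during the next move.
4. Push in direction $4$ with $\Lambda=C_1+|R^2_4|$. The points become $(C_2-\lambda\theta,\ 0)$.
5. Translate to $(2\lambda-\lambda\theta,\ 2\lambda)$.

The constants $C_1,C_2$ do not depend on $\theta$. So a single polygonal path $X$ carries every $\xi^\theta$ to $\lambda\xi^{-\theta}$. Parametrize this path over $[0,1]$ so that the speed on each leg is a smooth unimodal function, positive inside the leg and flat at its ends.

**Step 3: branching from zero.** For each integer $j\ge j_0$, run this path, scaled in space by $\lambda^{-j}$, during the interval $[\frac1{j+1},\frac1j]$. Set $\dot X=0$ for $t\ge1/j_0$.

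On the $j$-th interval, the $q$-th derivative of $X$ is $O(\lambda^{-j}j^{2q})$. Hence $\dot X\in C^\infty([0,\infty))$, and $\dot X$ is as small as we wish in any given $C^q$ norm when $j_0$ is large.

For each $\theta$, the pieces join into a solution of (R) on $(0,\infty)$ with
$$\xi\big(\tfrac1{j+1}\big)=\lambda^{-j}\xi^{(-1)^j\theta}.$$
This solution is Lipschitz and tends to $0$ as $t\downarrow0$. We have obtained a continuum of solutions with the same input and with $Z(0)=0$.

**Step 4: the datum.** For $k\in\{2,4\}$, define $r(s)<\sigma$ by $f(r(s))=w_k(s)$. The function $r$ is smooth, and $\dot r$ is small and supported in $[0,1]$. So for each $t\ge0$, the map $s\mapsto(s-t)f'(r(s))$ is a diffeomorphism from $[t,\infty)$ onto $[0,\infty)$. The formula
$$\rho\big(t,(t-s)f'(r(s))\big)=r(s),\qquad 0\le t\le s,$$
therefore defines a classical solution with trace $r<\sigma$. By Lemma 6(b), its datum has $\dot W_k=w_k$. This datum is smooth, constant outside a bounded set, and close to that constant in $C^q$. Proposition 7 now gives a continuum of $\mathcal G$-solutions.

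**Step 5: bounded variation.** On the $j$-th interval, each $\gamma_\ell$ has a bounded number of monotone pieces and differs from $p_\ell$ by $O(\lambda^{-j}j^2)$. Define $\rho^b_\ell(t)\ge\sigma$ by $f(\rho^b_\ell)=\gamma_\ell$. This inverse of $f$ is monotone and $\frac12$-Hölder, so
$$\operatorname{TV}(\rho_\ell^b)\le C\sum_j\lambda^{-j/2}j<\infty .$$
The Godunov flux between the trace of $\rho_\ell$ and $\rho_\ell^b$ is $\min(d_\ell,\gamma_\ell)=\gamma_\ell$. Thus $\rho_\ell$ is the Bardos–le Roux–Nédélec solution [BLN] with boundary value $\rho^b_\ell$. Its initial and boundary data have bounded variation, so its total variation is bounded uniformly in time. ∎

## 4. Proof of Theorem 2

Let $\mathcal G$ be efficient. Assume that every piecewise constant datum with at most one jump on each road has a solution. We construct a datum with a continuum of solutions.

The idea is that some entry $v$ receives at most a third of the narrow exit $o$. If a few extra cars from $v$ have passed, its side exit fills earlier and stops the whole junction. The lost throughput is at least $5/2$ times the excess. Once the other queues have cleared, entry $v$ bears all of this loss. So an excess becomes a larger deficit, and the process repeats.

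**Step 1: units.** Write $\varepsilon=c_o$. By (E1), all fluxes of all states in $\mathcal G$ are at most $\varepsilon/\min_ia_{oi}$. We take $\varepsilon_0$ so small that this is less than $c_\ell$ for all $\ell\ne o$.

On entry $i$, divide densities, fluxes and counts by $\varepsilon/a_{oi}$. On exit $j_v$, divide them by $\varepsilon a_{j_vv}/a_{ov}$. Wave speeds are unchanged. In these units every state of $\mathcal G$ has $\sum_{i\in\rm In}\gamma_i\le1$. Moreover,
$$\sum_{i\in\rm In}\gamma_i=1\quad\text{if } S\subsetneq\mathrm{In}.\tag{8}$$
Indeed, an entry outside $S$ has $\gamma_i<c_i=d_i$. By (E2), some exit has $\gamma_j=d_j=c_j$, and this exit must be $o$.

**Step 2: choice of the entry $v$.** Let $J$ be a nonempty subset of $\{1,2,3\}$. Put the datum $\sigma$ on the entries in $J$ and on all exits, and $0$ on the other entries. A solution exists by assumption. By Proposition 7, $\mathcal G$ contains a state
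$$\mathsf s_J=(\gamma^J,\ \mathrm{In}\setminus J)$$
with zero flux on $\mathrm{In}\setminus J$. Fix one such state for each $J$. By (8), $\sum_{i\in J}\gamma^J_i=1$.

If some two-element set $I$ has an element $v$ with $\gamma^I_v\le\frac13$, choose this $I$ and $v$. Otherwise all shares in two-element sets lie in $(\frac13,\frac23)$. In that case choose $I=\{1,2,3\}$ and $v$ with $\gamma_v^I\le\frac13$. In both cases,
$$\gamma_v^I\le\tfrac13,\qquad \gamma_v^J\le\tfrac23\quad\text{whenever }\{v\}\subsetneq J\subset I.\tag{9}$$

Put $I'=I\setminus\{v\}$ and $j=j_v$. From now on, the entries outside $I$ have datum $0$. The entry $v$ and all exits other than $j$ have datum $\sigma$. By (3), all the states that occur satisfy
$$\gamma_j=\gamma_v+\sum_{i\in I'}\beta_i\gamma_i\le1,\tag{10}$$
with constants $0<\beta_i\le\frac1{10}$. Set
$$\eta=\gamma_j^I,\qquad \lambda=\frac1\eta-1,\qquad h=\frac1{200}.$$
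By (9) and (10), $0<\eta\le\frac25$. Hence $\lambda\ge\frac32=1+100h$.

**Step 3: platoons.** Consider one of the roads $1,2,3,j_1,j_2,j_3$, and let $V=f'(0+)$. If $\varepsilon_0$ is small, there is $r^*<\sigma$ with $f(r^*)=2$ in our units and $V\le(1+h)f'(r^*-)$. This is the last restriction on $\varepsilon_0$, and it does not involve $\mathcal G$. Define
$$\Omega(t)=\max_{0\le r\le r^*}\big(tf(r)-Vr\big).$$
Then
$$\Omega=0\ \text{ on }[0,1],\qquad 0\le\dot\Omega\le2,\qquad \dot\Omega=2\ \text{ on }(1+h,\infty).\tag{11}$$

For $s>0$, the datum $r^*\mathbf 1_{\{x<-Vs\}}$ has free count $s\Omega(t/s)$. To see this, apply Lemma 6(b) to the rarefaction wave with count $\max_{0\le r\le r^*}(tf(r)-(x+Vs)r)$.

*Claim.* If $0<M\le2s(\lambda-1-h)$, there is a datum whose free count satisfies $W(\lambda t)=\lambda W(t)$ and
$$W(t)=\frac M{\lambda-1}+\min\{M,\ s\Omega(t/s)\}\qquad(s\le t\le\lambda s).\tag{12}$$
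We call it the *$(s,M)$-platoon datum*.

To prove the claim, take $\rho_0=-u_0'$, where
$$u_0(x)=\inf_{k\in\mathbb Z}\Big\{\frac{M\lambda^k}{\lambda-1}+r^*\big(-x-Vs\lambda^k\big)_+\Big\}.$$
Then $u_0(0)=0$ and $0\le\rho_0\le r^*$. The map $u_0\mapsto W$ in (5) commutes with infima and additive constants. So
$$W=\inf_kW_k,\qquad W_k(t)=\frac{M\lambda^k}{\lambda-1}+s\lambda^k\,\Omega\Big(\frac t{s\lambda^k}\Big).$$
Since $s\Omega(\lambda)\ge2s(\lambda-1-h)\ge M$, we have $W_k\ge W_{k+1}$ at time $s\lambda^{k+1}$. This persists at later times, because then $\dot W_k=2$. On $[s,\lambda s]$ we may therefore discard the terms with $k<0$. The terms with $k\ge1$ are constant there, and the least of them is $\frac M{\lambda-1}+M$. This proves (12).

**Step 4: one cycle.** Put $s=1+4h$. By our existence assumption we can fix two auxiliary solutions.

* The *filling solution* has datum $r^*\mathbf 1_{\{x<-V\}}$ on each road of $I'$, and $\sigma$ on $j$.
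* The *reopening solution* has datum $\sigma$ on each road of $I'$, and $r^*\mathbf 1_{\{x<-Vs\}}$ on $j$.

Before time $s$, the reopening solution has $W_j=0$. Since $A$ is positive, all its fluxes vanish then. So $\mathcal G$ contains the stopped state
$$\mathsf s_0=\big(0,\ (\mathrm{In}\setminus I)\cup\{j\}\big).$$

For $\theta\in(-1,1)$ put $\tau_\theta=1+(3+\theta)h$. Prescribe states of $\mathcal G$ on $[1,\lambda]$ as follows.

| Phase | Time interval | State at time $t$ |
|---|---|---|
| 1 | $[1,\ 1+2h]$ | that of the filling solution |
| 2 | $[1+2h,\ \tau_\theta]$ | $\mathsf s_I$ |
| 3 | $[\tau_\theta,\ s]$ | $\mathsf s_0$ |
| 4 | $[s,\ s+2h]$ | that of the reopening solution |
| 5 | $[s+2h,\ \lambda]$ | $\mathsf s_{J(t)}$, where $J(t)=\{v\}\cup\{i\in I':\int_1^t\gamma_i<7h\}$ |

Phase 5 starts at time $1+6h$, so it starts with $J=I$. While $J\ne\{v\}$, the entries of $I'$ have total flux at least $\frac13$, by (9). Together they have at most $14h$ to release. So $J(t)=\{v\}$ for $t\ge1+48h$, and
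$$\int_1^\lambda\gamma_i=7h\qquad\text{for all } i\in I'\text{ and all }\theta.\tag{13}$$

Let $P_\theta=\int_1^s\gamma_j$ and $Q_\theta=\int_s^\lambda\gamma_j$. Clearly $P_\theta=P_0+\eta h\theta$.

The total entry flux equals $1$ in phases 2 and 5 and $0$ in phase 3. In phases 1 and 4 it does not depend on $\theta$. Its integral over the cycle is therefore a constant plus $h\theta$. By (13), the same is true of $\int_1^\lambda\gamma_v$. By (10),
$$P_\theta+Q_\theta=P_0+Q_0+h\theta .$$
Since $1-\eta=\lambda\eta$, we get $Q_\theta=Q_0+\lambda\eta h\theta$. This gives the key identity:
$$M:=Q_\theta+\lambda P_{-\theta}\quad\text{does not depend on }\theta.\tag{14}$$
We have $\gamma_j\le1$ throughout, and $\gamma_j=1$ on $[1+48h,\lambda]$. Hence
$$52h\le M\le s(\lambda-1)\le2s(\lambda-1-h).$$

**Step 5: the solutions.** Put the $(1,7h)$-platoon datum on each road of $I'$, and the $(s,M)$-platoon datum on $j$. These data do not depend on $\theta$.

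For $k\in\mathbb Z$ and $t\in[1,\lambda)$, let the state at time $\lambda^kt$ be the state at time $t$ of the cycle with parameter $(-1)^k\theta$. Set $U(t)=\int_0^t\gamma$ and $Z=W-U$. Summing geometric series, (13) and (14) give
$$U_i(1)=\frac{7h}{\lambda-1}\quad(i\in I'),\qquad U_j(s)=\frac M{\lambda-1}.$$

To verify (R), we must show that $Z\ge0$ and that the prescribed set $S$ equals $\{\ell:Z_\ell=0,\ w_\ell<c_\ell\}$ a.e. This is clear on the roads with datum $0$ or $\sigma$. On the other roads, scaling reduces the check to one period.

*Roads $i\in I'$, on $[1,\lambda]$.* By (12),
$$Z_i(t)=\min\{7h,\ \Omega_i(t)\}-\int_1^t\gamma_i .$$
In phase 1 we have $\Omega_i\le4h$. So $Z_i$ and $w_i$ are those of the filling solution, and the requirement holds.

After time $1+h$, the difference $\Omega_i(t)-\int_1^t\gamma_i$ increases at rate at least $1$, by (11). It is therefore positive after phase 1. From then on $Z_i\ge0$, with equality exactly when $\int_1^t\gamma_i=7h$, and in that case $w_i=0$. These are exactly the times after phase 1 at which the table puts $i$ in $S$.

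*Road $j$, on $[s,\lambda s]$.* Here
$$Z_j(t)=\min\{M,\ s\Omega_j(t/s)\}-\int_s^t\gamma_j .$$
In phase 4 we have $s\Omega_j(t/s)\le4h<M$. So $Z_j$ and $w_j$ are those of the reopening solution.

Since $s(1+h)<s+2h$, the difference $s\Omega_j(t/s)-\int_s^t\gamma_j$ is positive after phase 4. By (14), $\int_s^t\gamma_j$ equals $M$ on $[\lambda\tau_{-\theta},\lambda s]$. It is smaller before, because $\gamma_j=\eta>0$ in phase 2. So after phase 4 we have $Z_j\ge0$, with equality exactly during phase 3 of the next cycle, where $w_j=0$. This again agrees with the table.

Thus $Z$ solves (R) for every $\theta\in(-1,1)$. These solutions are distinct, because their stopping times $\tau_\theta$ differ. Proposition 7 completes the proof. ∎

## 5. Proof of Theorem 3

### 5.1 Dissipativity implies well-posedness

**Stability and uniqueness.** Let $Z,Z'$ solve (R) with inputs $w,w'$ and states $(\gamma,S),(\gamma',S')$. Put $z=Z-Z'$. Then $z\le0$ on $S$ and $z\ge0$ on $S'$.

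Since $\dot Z_\ell=0$ a.e. on $\{Z_\ell=0\}$, we have $\gamma-\gamma'=w-w'$ on $S\cap S'$ for a.e. $t$. Applying (4) to $z(t)/\delta$, with $\delta>0$, gives
$$\Phi\big(z(t)+\delta(\gamma-\gamma')\big)\ge\Phi(z(t))-\delta L|w-w'|_1 .$$
On the other hand,
$$z(t-\delta)=z(t)+\delta(\gamma-\gamma')-\delta(w-w')+o(\delta).$$
Hence $\frac d{dt}\Phi(z)\le\Phi(w-w')+L|w-w'|_1$ a.e. For a constant $C$ depending only on $\Phi$ and $L$,
$$\Phi(z(t))\le\Phi(z(t_0))+C\int_{t_0}^t|w-w'|_1\qquad(t\ge t_0).\tag{15}$$
This proves uniqueness. Together with Lemma 6(c), it gives $\sup_t|U-U'|\le C'\|\rho_0-\rho_0'\|_{L^1}$. Formula (6) then gives (2).

**Existence.** First let $w$ be constant and $Z_0\ge0$. Put $d_\ell=w_\ell$ if $Z_{0,\ell}=0$, and $d_\ell=c_\ell$ otherwise. Choose $(\gamma,S)\in\mathcal G$ as in (1). Then
$$Z(t)=Z_0+t(w-\gamma)\tag{16}$$
is nonnegative for small $t>0$, and $\{\ell:Z_\ell(t)=0,\ w_\ell<c_\ell\}=S$. So (16) solves (R) for a short time.

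Solutions are uniformly Lipschitz. A solution on a bounded interval therefore extends to the endpoint, and (16) continues it further. Hence solutions exist globally for constant inputs, and so for step-function inputs.

For a general input $w$, choose step-function inputs $w^k\to w$ in $L^1_{\rm loc}$. By (15), the solutions $Z^k$ starting from $0$ converge locally uniformly to a Lipschitz path $Z\ge0$.

Let $t_0>0$ be a Lebesgue point of $w$ at which $Z$ is differentiable. Let $\bar Z$ be the solution (16) that starts from $Z(t_0)$ at time $t_0$ with constant input $w(t_0)$. Let $(\gamma,S)$ be its state. Apply (15) to $Z^k$ and $\bar Z$, and let $k\to\infty$. As $t\downarrow t_0$,
$$\Phi\big(Z(t)-\bar Z(t)\big)\le C\int_{t_0}^t|w-w(t_0)|_1=o(t-t_0).$$
Hence $w(t_0)-\dot Z(t_0)=\gamma$.

If $Z_\ell(t_0)=0$, then $\dot Z_\ell(t_0)=0$, so $\gamma_\ell=w_\ell(t_0)=d_\ell$. By (1), it follows that $S=\{\ell:Z_\ell(t_0)=0,\ w_\ell(t_0)<c_\ell\}$. So $Z$ solves (R), and Proposition 7 gives a $\mathcal G$-solution.

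### 5.2 The converse

Assume the hypotheses of part 2, and let $\mathcal G$ be well-posed.

**The flow maps.** Write $f_\ell(r)=V_\ell r$ on $[0,\sigma_\ell]$. Every input $w$ is produced by the datum $\rho_{0,\ell}(x)=w_\ell(-x/V_\ell)/V_\ell$. Indeed, pure transport gives a solution with $U=\int_0^tw$, so $W\ge\int_0^tw$. The choice $y=-V_\ell t$ in (5) gives the reverse inequality. The correspondence $w\mapsto\rho_0$ is an $L^1$ isometry.

An initial value $Z_0\ge0$ can be absorbed into the input. Put
$$\hat w_\ell(t)=\begin{cases}c_\ell&\text{if }\int_0^t(c_\ell-w_\ell)\le Z_{0,\ell},\\ w_\ell(t)&\text{otherwise.}\end{cases}$$
Then $\int_0^t\hat w=\min(ct,\ Z_0+\int_0^tw)$. Since $U\le ct$ always, the problems (R) for $(Z_0,w)$ and for $(0,\hat w)$ impose the same conditions on $U=\int\gamma$. For fixed $w$, changing $Z_0$ to $Z_0'$ changes $\hat w$ by at most $|Z_0-Z_0'|_1$ in $L^1$.

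So (R) has a unique solution for every $(Z_0,w)$. Let $\mathcal F$ be the set of all maps $Z_0\mapsto Z(t)$, over all inputs and all $t\ge0$. By (2), these maps are uniformly Lipschitz. The set $\mathcal F$ contains the identity. It is closed under composition and under the scalings $F\mapsto\mu F(\cdot/\mu)$, $\mu>0$.

**The norm.** Define
$$D(Z,Z')=\sup_{F\in\mathcal F}|F(Z)-F(Z')|_1 .$$
This is a positively homogeneous metric on the orthant, and every $F\in\mathcal F$ is nonexpansive for it.

In the open orthant, the input $p+e$ produces the velocity $e$, for every small $e\in\mathbb R^N$. Thus any pair $(Z,Z')$ can be carried by a member of $\mathcal F$ to any other pair with the same difference: translate it first into the interior, and then to the target. Hence $D(Z,Z')=\Phi(Z-Z')$ for some norm $\Phi$.

**The inequality.** By uniqueness, the flux $\gamma$ in (1) is determined by $d$. Call it $\Gamma(d)$. Applying (2) to inputs that are constant on $[0,1]$ and zero afterwards shows that $\Gamma$ is Lipschitz. Also $\Gamma(d(\gamma,S))=\gamma$ for every $(\gamma,S)\in\mathcal G$.

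Take two states and a vector $z$ as in (4). By continuity, we may assume $z<0$ on $S\setminus S'$ and $z>0$ on $S'\setminus S$. Write $z=Z-Z'$, where $Z,Z'\ge0$ vanish exactly on $S$ and $S'$ respectively. Choose a constant input equal to $\gamma$ on $S$ and to $\gamma'$ on $S'\setminus S$.

By (16), the solutions from $Z$ and $Z'$ start with constant fluxes $\gamma$ and $\gamma''=\Gamma(d'')$. Here $d''$ is $d(\gamma',S')$ with $\gamma'_\ell$ replaced by $\gamma_\ell$ on $S\cap S'$. So
$$\Phi(\gamma''-\gamma')\le L\sum_{\ell\in S\cap S'}|\gamma_\ell-\gamma_\ell'|,$$
with $L$ independent of the states.

By nonexpansiveness, the convex function $\delta\mapsto\Phi(z+\delta(\gamma-\gamma''))$ is at most $\Phi(z)$ for small negative $\delta$. It is therefore at least $\Phi(z)$ at $\delta=1$. The triangle inequality now gives (4). ∎

## 6. Proof of Theorem 4

Condition (4) is unchanged if we exchange the two states and replace $z$ by $-z$. We use this symmetry freely. We also use the norm
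$$\operatorname{osc}(x)=\max(0,x_1,x_2,\dots)-\min(0,x_1,x_2,\dots).$$

**Item 1.** In our orientation, $L^1$-dissipativity means that $\sum_\ell\operatorname{sgn}(r_\ell-r'_\ell)\,g_\ell\ge0$, where $g=\gamma-\gamma'$. We claim that
$$|z_\ell+g_\ell|-|z_\ell|\ge\operatorname{sgn}(r_\ell-r_\ell')\,g_\ell .$$
The right side equals $|g_\ell|$ on $S\cap S'$, where $z_\ell=0$. It equals $-g_\ell$ on $S\setminus S'$, where $z_\ell\le0$. It equals $g_\ell$ on $S'\setminus S$, where $z_\ell\ge0$. Elsewhere it equals $-|g_\ell|$. The claim holds in each case. Summing over $\ell$ gives (4) with $\Phi=|\cdot|_1$ and $L=0$.

**Item 2.** Raising a $d_\ell$ that does not attain the minimum leaves $\Gamma(d)$ unchanged, so the germ is complete. We may assume $\bar\kappa\le\min_\ell c_\ell/\theta_\ell$. Take $\Phi(z)=\operatorname{osc}((z_\ell/\theta_\ell)_\ell)$.

Let $\gamma=\kappa\theta$ and $\gamma'=\kappa'\theta$ with $\kappa>\kappa'$. Then $\kappa'<\bar\kappa$, so $S'\ne\emptyset$ and $\max_\ell z_\ell\ge0$. If a vector has a nonnegative maximum, adding a positive constant to all its coordinates cannot decrease $\operatorname{osc}$. So (4) holds with $L=0$.

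**Items 3 and 4: common part.** We first check completeness. Raise all unsaturated demands and supplies to capacity. If all entries were saturated, the flux is clearly unchanged. Otherwise the old level $s$ remains feasible and gives the same flux. It is also still maximal. Indeed, either $s=\bar s$, or some exit is saturated, and increasing $s$ would increase the flux into that exit because $A$ is positive.

For $z\in\mathbb R^N$ and two states, put
$$x_i=\frac{z_i}{\pi_i},\qquad q_i=\frac{\gamma_i}{\pi_i},\qquad q_i'=\frac{\gamma'_i}{\pi_i}\quad(i\in\mathrm{In}),\qquad g=q-q',\qquad y=z_{\rm Out}-Az_{\rm In}.$$
Let $K=1/\min_{i,j}(a_{ji}\pi_i)$, and define the norm
$$\Phi(z)=\max\{\varphi(x),\ K|y|_\infty\},$$
where $\varphi=\operatorname{osc}$ for item 3 and $\varphi=|\cdot|_1$ for item 4.

By (E1), adding $\gamma-\gamma'$ to $z$ leaves $y$ unchanged and replaces $x$ by $x+g$. So (4) is trivial unless $\varphi(x)>K|y|_\infty$, which we now assume. Then
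$$x\ge0\ \Longrightarrow\ S\text{ contains no exit}.\tag{17}$$
Indeed, an exit $j\in S$ gives $\sum_ia_{ji}\pi_ix_i=z_j-y_j\le|y|_\infty$. If $x\ge0$, this yields $\varphi(x)\le|x|_1\le K|y|_\infty$, a contradiction.

It remains to bound $\varphi(x+g)$ from below.

**Item 3.** Let $s,s'\le1$ be the levels of the two states. Since $\pi\le c_{\rm In}$, we have $q_i\le s$, with equality for $i\notin S$. The same holds for $q'$ and $s'$. Therefore
$$x_i>0\ \Rightarrow\ g_i\ge s-s',\qquad x_i<0\ \Rightarrow\ g_i\le s-s'.$$
If $x$ takes both signs, let $i$ and $k$ index its maximum and minimum. Then
$$\varphi(x+g)\ge x_i-x_k+g_i-g_k\ge\varphi(x).$$

Otherwise, by symmetry, $x\ge0$. If $s<1$, some exit $j$ is saturated, and $\gamma_j\le s(A\pi)_j<c_j$. Then $j\in S$, contradicting (17). So $s=1\ge s'$. At a maximal coordinate $i$ we obtain $\varphi(x+g)\ge x_i+g_i\ge\varphi(x)$. Thus (4) holds with $L=0$.

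**Item 4.** The vectors $q$ and $q'$ lie in the polygon
$$\Pi=\Big\{q\ge0:\ \pi_iq_i\le c_i\ \ (i=1,2),\ \ \sum_ia_{ji}\pi_iq_i\le c_j\ \ (j\in\mathrm{Out})\Big\}.$$
The point $(1,1)$ maximizes $q_1q_2$ on $\Pi$. By convexity, $q_1+q_2\le2$ on $\Pi$. The function $\psi(t)=\max\{q_1:(q_1,t)\in\Pi\}$ is nonincreasing, piecewise affine and Lipschitz on its domain.

Every state has the following three properties, and also those obtained by exchanging the two entries.

* **(i)** *If $1\notin S$, then $q_1\ge q_2$.* Either $q_1=s\ge q_2$, or $q_1=c_1/\pi_1\ge1$. In the second case $q_2\le2-q_1\le q_1$.
* **(ii)** *If $S\subset\{2\}$, then $q_1=\psi(q_2)$.* By (E2), entry $1$ or some exit is at capacity, so $q_1$ cannot be increased within $\Pi$.
* **(iii)** *If $S=\emptyset$, then $q=(1,1)$.* By (i), $q_1=q_2\le1$. By (ii), $q_1=\psi(q_2)\ge\psi(1)\ge1$.

Since $x\ne0$, we may assume by symmetry that $x_1>0$. Then $1\notin S$. There are three cases.

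*Case $x_2\le0$ and $2\notin S'$.* By (i), $q_1\ge q_2$ and $q_2'\ge q_1'$. Hence
$$\varphi(x+g)\ge\varphi(x)+g_1-g_2\ge\varphi(x).$$

*Case $x_2\ge0$ and $2\notin S$.* By (17), $S=\emptyset$. By (iii), $g_1+g_2=2-q_1'-q_2'\ge0$. Hence
$$\varphi(x+g)\ge\varphi(x)+g_1+g_2\ge\varphi(x).$$

*Remaining case: $x_2=0$ and $2\in S\cap S'$.* By (17) and (ii), $q_1=\psi(q_2)$, while $q_1'\le\psi(q_2')$. Hence
$$\varphi(x+g)\ge\varphi(x)+g_1\ge\varphi(x)-\operatorname{Lip}(\psi)\,|g_2| .$$

This proves (4) in all cases. ∎

## 7. Questions left open

The datum in Theorem 2 is bounded, but its platoons accumulate at the junction and it has infinite variation. We do not know whether some efficient rule gives uniqueness for all $BV$ data at those junctions. Theorem 1 shows that restricting to $BV$, or even to smooth data, does not rescue the standard rules in general.

We proved that dissipativity is necessary only under the hypotheses of Theorem 3(2). We have not treated non-concave fluxes or turning matrices with zero entries.
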